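\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{\bf Definition}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{ex}[thm]{\bf Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bo}{\mathfrak{b}}
\newcommand{\I}{I_0}
\newcommand{\td}{\tilde d}
\newcommand{\sfQ}{\mathsf{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hU}{\widehat{U}^-}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ch}{\operatorname{ch}}
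\newcommand{\ov}{\overline}

\title[Prefundamental representations at arbitrary nodes]
{Unipotent quantum coordinate rings and prefundamental representations at arbitrary nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jang, Kwon and Park realized the prefundamental modules $L^\pm_{r,a}$ on the unipotent quantum coordinate ring $U_q^-(w_r)$ when the node $r$ is cominuscule. We give such a realization for every node of every affine type, twisted types included. The generators $e_i$ with $i\neq0$ act by $q$-derivations, and $e_0$ acts by a $q$-derivation plus multiplication by an explicit, uniquely determined element. More generally, up to a one-dimensional twist, every irreducible module in the category $\cO$ is the socle of an explicit module on a product of two such rings, and we determine when this module is irreducible.
\end{abstract}

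\maketitle

\section{Introduction}

Let $\g$ be an affine Kac--Moody algebra, twisted or untwisted, with index set $I=\{0,\dots,n\}$, and put $\I=I\setminus\{0\}$. We write $U_q(\bo)$ for the Borel subalgebra of the corresponding quantum affine algebra over $\bk=\C(q)$.

The category $\cO$ of $U_q(\bo)$-modules is due to Hernandez and Jimbo \cite{HJ}, and to Wang \cite{Wa} in twisted types. Its irreducible objects $L(\Psi)$ are indexed by tuples $\Psi=(\Psi_i(z))_{i\in\I}$ of rational functions. The basic examples are the prefundamental modules $L^\pm_{r,a}$ ($r\in\I$, $a\in\bk^\times$), for which
\[
\Psi_r(z)=(1-az^{\td_r})^{\pm1},\qquad \Psi_i(z)=1\quad(i\neq r).
\]
Here $\td_r\in\{1,2,3\}$ equals $1$ in untwisted types. Mukhin and Young \cite{MY} conjectured a product formula for their characters. After case-by-case work (see \cite{Lee}), it was proved by Negu\c{t} \cite{Ne}, and Jang \cite{Ja} deduced a twisted version from \cite{Ne,Wa}.

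The same product is the character of the unipotent quantum coordinate ring $U_q^-(w_r)$ of the $r$-th fundamental translation \cite{JKP2,Ja}. This raises the problem of realizing $L^\pm_{r,a}$ on that ring. Jang, Kwon and Park solved it for cominuscule $r$ in untwisted types \cite{JKP1,JKP2}, and Jang \cite{Ja} for one node in each of the types $A_{2n-1}^{(2)}$ and $D_{n+1}^{(2)}$. In these papers $e_i$ acts by the $q$-derivation $e_i'$ for $i\in\I$, and $e_0$ acts by multiplication by a root vector. At a non-cominuscule node the left-handed version of this rule gives a reducible module, and the correct action of $e_0$ was left open in \cite{JKP2}. Qunell \cite{Qu} has a related categorical construction in types $A_n$, $D_4$ and $C_2$. For untwisted types there is also a description of all $L(\Psi)$ as quotients of a shuffle algebra \cite{Ne,HN}, given in terms of the loop generators.

Our first result solves the problem in general. Let $\delta$ be the null root and $\theta=\delta-\alpha_0$.

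\begin{thm}[Theorem \ref{thm:prefund}, Theorem \ref{thm:unique}]\label{thm:A}
Let $\g$ be of any affine type, and let $r\in\I$ and $a\in\bk^\times$. Let $k_i$ $(i\in I)$ act on a homogeneous $x\in U_q^-(w_r)$ by $q^{(\alpha_i,\wt x)}$, and let $e_i$ $(i\in\I)$ act by $e_i'$. There is a unique $X_{r,a}\in U_q^-(w_r)$ such that
\[
e_0\cdot x=e_0'(x)+X_{r,a}\,x
\]
makes $U_q^-(w_r)$ a $U_q(\bo)$-module isomorphic to $L^-_{r,a}$. With the same element,
\[
e_0\cdot x=e_0'(x)-q^{-(\theta,\wt x)}\,x\,X_{r,a}
\]
makes it a $U_q(\bo)$-module isomorphic to $L^+_{r,a}$.
\end{thm}

The element $X_{r,a}$ is given by one formula in all types (Definition \ref{df:X}). Write $k_0^{-1}e_0$ as a polynomial in the Drinfeld generators $x^-_{i,s}$, substitute $x^-_{r,s}-a\kappa^{-\td_r}x^-_{r,s-\td_r}$ for $x^-_{r,s}$, where $\kappa$ is the constant in \eqref{eq:kappa}, and subtract $k_0^{-1}e_0$. The result is a polynomial in the $f_i$. Reversing its monomials and multiplying by $q_0-q_0^3$ gives $X_{r,a}$. It is a polynomial in $a$ whose leading coefficient is a multiple of the root vector used in \cite{JKP2}.

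The construction extends to all rational $\ell$-weights. Let $P=(P_i)_{i\in\I}$ be a tuple in which $P_i$ is a polynomial in $z^{\td_i}$ with constant term $1$. Its degree is a dominant coweight $\lambda$, and the same recipe gives an element $X_P$ of the unipotent quantum coordinate ring $U_q^-(w_\lambda)$ of the translation by $-\lambda$.

\begin{thm}[Theorem \ref{thm:module}, Theorem \ref{thm:criterion}]\label{thm:B}
Let $P$ and $Q$ be two such tuples, of degrees $\lambda$ and $\mu$. With $k_i$ $(i\in I)$ and $e_i$ $(i\in\I)$ acting as above, the rule
\[
e_0\cdot x=e_0'(x)+X_P\,x-q^{-(\theta,\wt x)}\,x\,X_Q
\]
makes $U_q^-(w_\lambda)\,U_q^-(w_\mu)$ a module in $\cO$ with socle $L(Q/P)$. It is irreducible if and only if, for each $i\in\I$, no zero of $Q_i$ is a pole of the current $\sum_{s\ge0}x^+_{i,s}z^s$ acting on $L(P^{-1})$.
\end{thm}

The condition holds whenever no ratio of a zero of $Q$ to a zero of $P$ is a power of $q$ times a root of unity. No character formula is used in the proofs. We therefore also obtain a new proof of the known product formula, uniform over all affine types (Corollary \ref{cor:character}).

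The method is to let all the $e_i$, including $e_0$, act by $q$-derivations on a completion of the negative half of the quantum group. The T-series of Frenkel and Hernandez \cite{FH} give highest $\ell$-weight vectors for this action, and $X_P$ is the logarithmic $q$-derivative of such a vector. We show that $X_P$ lies in $U_q^-(w_\lambda)$, and that the submodule generated by the vector is free of rank one over this ring. That conjugation by a T-series shifts the Drinfeld generators is known from \cite{FH,Zh}, and the polynomiality of $X_P$ is closely related to that of Zhang's Theta series \cite{Zh}. The criterion in Theorem \ref{thm:B}, and the use of T-series to prove it, are modeled on results for Yangians and shifted Yangians \cite{GW,HZ}.

Section \ref{sec:prelim} fixes conventions and recalls the $q$-boson action. Section \ref{sec:translations} relates $U_q^-(w_\lambda)$ to the Drinfeld generators. The modules are constructed in Section \ref{sec:modules}. Theorem \ref{thm:A} is proved in Section \ref{sec:prefund}, and the irreducibility criterion in Section \ref{sec:irreducible}.

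\section{Quantum affine algebras and $q$-bosons}\label{sec:prelim}

\subsection{Cartan data and braid group}
Let $\g$ be of type $X_N^{(\mathsf m)}$, with Cartan matrix $(a_{ij})_{i,j\in I}$. The nodes are numbered as in \cite{Kac}, but in reverse order for $A_{2n}^{(2)}$, so that $\delta=\sum_i a_i\alpha_i$ has $a_0=1$. The root lattice is $\sfQ=\mathring{\sfQ}\oplus\Z\delta$, where $\mathring{\sfQ}=\bigoplus_{i\in\I}\Z\alpha_i$. Let $\ov\beta$ be the component of $\beta$ in $\mathring{\sfQ}$, and let $\sfQ_+$ and $\mathring{\sfQ}_+$ be the positive cones. We write $\ov\beta>0$ if $\ov\beta\in\mathring{\sfQ}_+\setminus\{0\}$. The invariant form is $(\alpha_i,\alpha_j)=d_ia_{ij}$ with coprime positive integers $d_i$, and $q_i=q^{d_i}$. For $i\in\I$ put $\td_i=1$ if $\g$ is untwisted or of type $A_{2n}^{(2)}$, and $\td_i=d_i$ otherwise.

Let $U$ be the $\bk$-algebra generated by $e_i,f_i,k_i^{\pm1}$ $(i\in I)$ with the Drinfeld--Jimbo relations. It is $\sfQ$-graded and has the triangular decomposition $U=U^-U^0U^+$. For $\beta=\sum_i b_i\alpha_i$ put
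\begin{equation}\label{eq:kappa}
k_\beta=\prod_{i\in I}k_i^{b_i},\qquad \kappa_\beta=\prod_{i\in I}(q_i-q_i^{-1})^{b_i},\qquad C=k_\delta,\qquad\kappa=\kappa_\delta .
\end{equation}
The central element $C$ is not set equal to $1$ in $U$. An element of weight $\beta$ is said to have \emph{classical weight} $\ov\beta$. Let $*$ be the $\bk$-linear anti-involution of $U$ that fixes $e_i,f_i$ and inverts $k_i$.

Define $\lambda_i\in\operatorname{Hom}(\sfQ,\Z)$ for $i\in\I$ by $\langle\lambda_i,\delta\rangle=0$ and $\langle\lambda_i,\alpha_j\rangle=\td_i\delta_{ij}$ $(j\in\I)$. Put $\Lambda=\bigoplus_i\Z_{\ge0}\lambda_i$, and write $\mu\le\lambda$ if $\lambda-\mu\in\Lambda$. The extended affine Weyl group contains the translations $t_\lambda:\beta\mapsto\beta-\langle\lambda,\beta\rangle\delta$, and $\ell(t_{\lambda+\mu})=\ell(t_\lambda)+\ell(t_\mu)$ for $\lambda,\mu\in\Lambda$.

We use the braid operators $T_w$ of \cite{B1,Da2}. They agree with those of \cite{Lu,JKP2} up to a sign on each weight space, which affects at most the sign of $a$ in $L^\pm_{r,a}$. We have $T_i(e_i)=-f_ik_i$, $T_i(f_i)=-k_i^{-1}e_i$ and $*\,T_w\,*=T_{w^{-1}}^{-1}$. If $w\alpha_i$ is a positive root, then $T_w(e_i)\in U^+$ and $T_w(f_i)\in U^-$; otherwise $T_w(e_i)\in U^-k_{-w\alpha_i}$. For $\lambda\in\Lambda$ put $T_\lambda=T_{t_\lambda}$, so that $T_{\lambda+\mu}=T_\lambda T_\mu$.

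\subsection{Drinfeld generators}
The following facts are due to Beck \cite{B1} and Damiani \cite{Da1}; they are collected for all affine types in \cite[\S\S2--4]{Da2}. For suitable signs $o(i)$, put
\[
x^+_{i,s\td_i}=o(i)^sT_{\lambda_i}^{-s}(e_i),\qquad x^-_{i,s\td_i}=o(i)^sT_{\lambda_i}^{s}(f_i)\qquad(i\in\I,\ s\in\Z),
\]
and let $h_{i,\pm m}\in U^\pm$ $(m>0)$ be the imaginary root vectors, of weight $\pm m\delta$. We set $x^\pm_{i,s}=0$ and $h_{i,s}=0$ if $\td_i\nmid s$. The weight of $x^\pm_{i,s}$ is $\pm\alpha_i+s\delta$, and $x^+_{i,s}\in U^+$ for $s\ge0$. Put
\[
\psi_i(z)=\sum_{m\ge0}\psi_{i,m}z^m=k_i\exp\Big((q_i-q_i^{-1})\sum_{m>0}h_{i,m}z^m\Big).
\]
Then
\begin{align}
T_\lambda(x^-_{i,s})&=\pm x^-_{i,s+\langle\lambda,\alpha_i\rangle},\quad\text{with a sign independent of $s$},\label{eq:Tx}\\
[h_{j,m},x^\pm_{i,s}]&=\pm b_{ji}(m)\,C^{(m\mp|m|)/2}\,x^\pm_{i,s+m},\label{eq:hx}\\
[h_{j,m},h_{i,s}]&=\delta_{m,-s}\,b_{ji}(m)\,\frac{C^m-C^{-m}}{q_i-q_i^{-1}},\label{eq:hh}\\
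[x^+_{i,s},x^-_{i,t}]&=\frac{C^{-t}\psi_{i,s+t}}{q_i-q_i^{-1}}\qquad(s+t>0,\ \td_i\mid t).\label{eq:xx}
\end{align}
For $m\neq0$, consider the matrix $(b_{ji}(m))$ indexed by the nodes $i$ with $\td_i\mid m$. At $q=1$ it becomes a Cartan matrix of finite type, except that one diagonal entry is $6$ in type $A_{2n}^{(2)}$ when $m$ is odd. So it is invertible and its diagonal entries are non-zero.

We let $Z$ denote the shift of an integer index, so that $(\sum_mc_mZ^m)u_s$ means $\sum_mc_mu_{s+m}$. If $Z_1$ shifts $s$ and $Z_2$ shifts $t$, the quadratic Drinfeld relations read
\begin{equation}\label{eq:quadratic}
g_{ij}(Z_1,Z_2)\,x^+_{i,s}x^+_{j,t}=-g_{ji}(Z_2,Z_1)\,x^+_{j,t}x^+_{i,s}.
\end{equation}
Here $g_{ij}=Z_1^d-q^{(\alpha_i,\alpha_j)}Z_2^d$ with $d=\max(\td_i,\td_j)$, except that $g_{ii}=(Z_1-q^4Z_2)(Z_1+q^{-2}Z_2)$ at the short node of $A_{2n}^{(2)}$. In all cases $g_{ij}$ is a product of factors $Z_1-cZ_2$ with $c$ in the group
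\[
\G=\{\,\omega q^l\mid l\in\Z,\ \omega^{\mathsf m}=1\,\}.
\]

\subsection{Highest $\ell$-weight modules}
The algebra $U_q(\bo)=U^0U^+$ has the coproduct $\Delta(e_i)=e_i\otimes1+k_i\otimes e_i$, $\Delta(k_i)=k_i\otimes k_i$. We only consider $U_q(\bo)$-modules on which $C$ acts as $1$. Such a module is in $\cO$ if it is a direct sum of finite-dimensional weight spaces and its weights lie below finitely many weights.

Let $\cP$ be the multiplicative group of tuples $P=(P_i)_{i\in\I}$ with $P_i\in1+z^{\td_i}\bk[\![z^{\td_i}]\!]$, and let $\cP_+\subset\cP$ consist of the tuples of polynomials. For $P\in\cP_+$, define $\deg P\in\Lambda$ by $\langle\deg P,\alpha_i\rangle=\deg P_i$.

A vector $v\neq0$ is a \emph{highest vector of $\ell$-weight} $\Psi\in\cP$ if $e_iv=0$ and $\psi_i(z)v=\Psi_i(z)v$ for all $i\in\I$. By \eqref{eq:hx}, it is then killed by all $x^+_{i,s}$ with $s\ge0$. There is a unique irreducible module $L(\Psi)$ generated by such a vector. Up to tensoring with a one-dimensional module, the irreducible objects of $\cO$ are the $L(Q/P)$ with $P,Q\in\cP_+$ \cite{HJ,Wa}.

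\subsection{The $q$-boson action}
Let $\bt_i(x)=k_ixk_i^{-1}$ for $x\in U^-$. The $q$-derivations $e_i'$ and $e_i^\star=*\,e_i'\,*$ of $U^-$ send $f_j$ to $\delta_{ij}$ and satisfy
\begin{gather}
e_i'(xy)=e_i'(x)\,y+\bt_i(x)\,e_i'(y),\qquad e_i^\star(xy)=e_i^\star(x)\,\bt_i(y)+x\,e_i^\star(y),\label{eq:leibniz}\\
[e_i,x]=\frac{e_i^\star(x)\,k_i-k_i^{-1}e_i'(x)}{q_i-q_i^{-1}}.\label{eq:commutator}
\end{gather}
The $e_i'$ $(i\in I)$ satisfy the quantum Serre relations, and their common kernel is $\bk$ \cite[\S3.4]{Kas}. So $U_q(\bo)$ has two representations on $U^-$, intertwined by $*$:
\[
\rho:\ e_i\mapsto e_i',\ \ k_i\mapsto\bt_i,\qquad\qquad\rho^\star:\ e_i\mapsto e_i^\star,\ \ k_i\mapsto\bt_i\qquad(i\in I).
\]
We state the results for $\rho$ and compute with $\rho^\star$, which is better adapted to the Drinfeld generators.

Let $\cU^+=\bigoplus_{\beta}k_\beta^{-1}U^+_\beta$ be the subalgebra of $U_q(\bo)$ generated by the $k_i^{-1}e_i$. Let $\cU\subset U$ be generated by $U^-$, $\cU^+$ and the $k_i^{-1}$ $(i\in I)$. The next lemma is the mirror image of Lusztig's realization of the $q$-boson algebra (\cite{Lu}, \cite[\S2]{JKP2}).

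\begin{lem}\label{lem:boson}
There is a representation $\pi$ of $\cU$ on $U^-$ in which $U^-$ acts by left multiplication, $\pi(k_i^{-1})=0$, and $\pi(u)=\kappa_\beta^{-1}\rho^\star(u)$ for $u\in\cU^+$ of weight $\beta$.
\end{lem}

\begin{proof}
By \eqref{eq:commutator} and the triangular decomposition, $\cU=U^-\otimes\bk[k_i^{-1}]_{i\in I}\otimes\cU^+$. Hence $U^-$ is identified with the quotient of $\cU$ by the left ideal generated by the $k_i^{-1}$ and the $k_i^{-1}e_i$. On this quotient $k_i^{-1}$ acts as $0$, and by \eqref{eq:commutator} the element $k_i^{-1}e_i$ acts as $(q_i-q_i^{-1})^{-1}\bt_i^{-1}e_i^\star$.
\end{proof}

We complete $U^-$ and $\cU$ to algebras $\hU$ and $\widehat\cU$ by allowing finite sums of series $\sum_{m\ge0}x_m$ in which $x_m$ has weight $\beta-m\delta$ for a fixed $\beta$. The completions are graded by classical weight, and $*$, $\rho$, $\rho^\star$ and $\pi$ extend to them. Let $\epsilon:\hU\to\bk$ be the constant term, which is an algebra homomorphism. Since the common kernel of the $e_i'$ is $\bk$, we have:
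\begin{equation}\label{eq:nondeg}
\text{if $0\neq x\in\hU$, then $\epsilon(\rho(u)x)\neq0$ for some monomial $u$ in the $e_i$.}
\end{equation}

\section{Unipotent quantum coordinate rings of translations}\label{sec:translations}

\subsection{The algebras $A_\lambda$}
For $\lambda\in\Lambda$, write $t_{-\lambda}=w_\lambda\tau$, where $\tau$ is a diagram automorphism, and take a reduced expression $w_\lambda=s_{i_1}\cdots s_{i_\ell}$. We abbreviate $w_{\lambda_r}$ to $w_r$. The \emph{unipotent quantum coordinate ring} $U_q^-(w_\lambda)$ is the subalgebra of $U^-$ generated by the root vectors $T_{i_1}\cdots T_{i_{l-1}}(f_{i_l})$, $1\le l\le\ell$. It is independent of the reduced expression. The increasing monomials in the root vectors form a basis, and so do the decreasing ones (see \cite[\S40.2]{Lu}, \cite[\S4]{Ki}). The weights of the root vectors are the negatives of the elements of
\begin{equation}\label{eq:inversions}
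\Delta^+(w_\lambda)=\{\,\text{real roots }\beta=\ov\beta+s\delta\ \mid\ \ov\beta>0,\ 0\le s<\langle\lambda,\beta\rangle\,\},
\end{equation}
the set of positive roots made negative by $t_\lambda$. Thus the classical weights of $U_q^-(w_\lambda)$ lie in $-\mathring{\sfQ}_+$, each has finite multiplicity, and only the scalars have classical weight $0$. Put
\[
A_\lambda=U_q^-(w_\lambda)^*,\qquad y_0=k_0^{-1}e_0,
\]
where the superscript denotes the image under $*$.

\begin{lem}\label{lem:A}
Let $\lambda,\mu\in\Lambda$.
\begin{itemize}
\item[(a)] $A_{\lambda+\mu}=A_\lambda\cdot T_\lambda^{-1}(A_\mu)=T_\lambda^{-1}(A_\mu)\cdot A_\lambda$.
\item[(b)] $T_\lambda(A_\lambda)\subset\cU^+$, and $y_0\in T_\lambda(A_\lambda)$ if $\lambda\neq0$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), concatenate reduced expressions of $t_{-\lambda}$ and $t_{-\mu}$ and apply $*$ to the two monomial bases. For (b), $A_\lambda$ is generated by the elements $T_{i_1}^{-1}\cdots T_{i_{l-1}}^{-1}(f_{i_l})$, and $T_\lambda=\tau^{-1}T_{i_\ell}\cdots T_{i_1}$ sends them to
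\begin{equation}\label{eq:positive root vectors}
-\tau^{-1}T_{i_\ell}\cdots T_{i_{l+1}}(k_{i_l}^{-1}e_{i_l})\in\cU^+ .
\end{equation}
For $l=\ell$ this is $-k_j^{-1}e_j$ for some $j\in I$. Its classical weight is negative, so $j=0$.
\end{proof}

Let $\cN$ be the subalgebra of $U$ generated by all the $x^-_{i,s}$, and let $\cN_{\le0}$ be generated by those with $s\le0$. By \eqref{eq:Tx}, $T_\lambda(\cN)=\cN$. The following lemma is standard; we include a proof that covers all types.

\begin{lem}\label{lem:union}
$\cN_{\le0}=\bigcup_{\lambda\in\Lambda}A_\lambda$.
\end{lem}

\begin{proof}
The union is directed by Lemma \ref{lem:A}(a), so it is an algebra. Since $\alpha_i\in\Delta^+(w_i)$, we have $f_i\in A_{\lambda_i}$. Hence $T_\lambda^{-1}(f_i)\in A_{\lambda+\lambda_i}$ for all $\lambda$, and the union contains $\cN_{\le0}$.

By \eqref{eq:inversions}, the union has the same $\sfQ$-graded dimension as the enveloping algebra of $\mathfrak n=\bigoplus\g_{-\beta}$, where $\beta$ runs over the positive real roots with $\ov\beta>0$. For such a $\beta$ with $\ov\beta$ not simple, choose $i\in\I$ with $(\alpha_i,\beta)>0$. Then $\ov\beta-\alpha_i>0$, and $\g_{-\beta}=[\g_{-\alpha_i},\g_{-\beta+\alpha_i}]$ by $\mathfrak{sl}_2$-theory. So $\mathfrak n$ is generated by the root spaces $\g_{-\alpha_i-s\delta}$ with $i\in\I$ and $s\ge0$. These are spanned by the specializations of the $x^-_{i,-s}$ at $q=1$. Monomials in the $x^-_{i,-s}$ which are independent at $q=1$ are independent over $\bk$. Thus each weight space of $\cN_{\le0}$ is at least as large as that of the union.
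\end{proof}

Put $\cN_{>0}=\bigcup_{\lambda\in\Lambda}T_\lambda(A_\lambda)$. It is contained in $\cN\cap\cU^+$, and it contains $y_0$.

\begin{prop}\label{prop:N}
The set $\cN_{>0}$ is a graded subalgebra, and for $\lambda\in\Lambda$ we have:
\begin{itemize}
\item[(a)] $T_\lambda^{-1}(\cN_{>0})=A_\lambda\,\cN_{>0}=\cN_{>0}\,A_\lambda$. In particular $T_\lambda(\cN_{>0})\subset\cN_{>0}$.
\item[(b)] $\cN=\cN_{\le0}\,\cN_{>0}\subset\cU$ and $\cN\cap\cU^+=\cN_{>0}$.
\item[(c)] $A_\lambda\,\cN_{>0}\cap U^-U^0=A_\lambda$.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma \ref{lem:A}(a), $T_{\lambda+\mu}(A_{\lambda+\mu})$ is the product of $T_\lambda(A_\lambda)$ and $T_\lambda(T_\mu(A_\mu))$ in either order. So the union defining $\cN_{>0}$ is directed, and taking the union over $\mu$ gives (a).

Let $y\in\cN$. By \eqref{eq:Tx} and Lemma \ref{lem:union}, $T_\mu^{-1}(y)\in A_{\lambda+\mu}$ for some $\lambda,\mu$. Then $T_\lambda(y)\in\cN_{>0}$, so $y\in A_\lambda\cN_{>0}$. This proves $\cN=\cN_{\le0}\cN_{>0}$. The remaining claims hold because the multiplication $U^-\otimes U^0\otimes\cU^+\to U$ is bijective.
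\end{proof}

In particular $x^-_{i,s}\in\cN_{>0}$ for $s>0$. The convex PBW basis of $U^+$ (\cite{B2}, \cite[Remark 2.3]{Da2}) gives the usual decomposition
\begin{equation}\label{eq:triangular}
U_q(\bo)=\cN_{>0}\cdot\langle\,U^0,\ h_{i,m}\mid m>0\,\rangle\cdot\langle\,x^+_{i,s}\mid s\ge0\,\rangle .
\end{equation}
Indeed, the real root vectors of negative classical weight in that basis are the elements \eqref{eq:positive root vectors}, up to invertible factors in $U^0$. Those of positive classical weight generate the last factor of \eqref{eq:triangular}, by Lemma \ref{lem:union} and the antilinear anti-involution exchanging $e_i$ and $f_i$. By \eqref{eq:triangular}, a highest vector $v$ generates the module $\cN_{>0}v$. Also, a weight vector of $L(\Psi)$ killed by all $x^+_{i,s}$ with $s\ge0$ is a multiple of the highest vector.

\subsection{Shift endomorphisms}
For $\lambda\in\Lambda$, let $Z^\lambda$ be the tuple $(Z^{\langle\lambda,\alpha_i\rangle})_{i\in\I}$.

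\begin{lem}\label{lem:shift}
Let $R=(R_i)_{i\in\I}$, where $R_i$ is a non-zero Laurent polynomial in $Z^{\td_i}$. There is an algebra endomorphism $\sigma_R$ of $\cN$ such that $\sigma_R(x^-_{i,s})=R_i(Z)x^-_{i,s}$, and $\sigma_{RR'}=\sigma_R\sigma_{R'}$. If all $R_i$ are polynomials, then $\sigma_R(\cN_{>0})\subset\cN_{>0}$.
\end{lem}

\begin{proof}
If $R$ is constant, then $\sigma_R$ rescales the classical weight spaces. If $R=Z^{\pm\lambda}$, then $\sigma_R$ is $T_\lambda^{\pm1}$ up to such a rescaling, and $T_\lambda(\cN_{>0})\subset\cN_{>0}$. By composing, it remains to treat polynomials with $R_i(0)=1$.

Let $\zeta$ be a formal variable. By \eqref{eq:hx} and the invertibility of $(b_{ji}(m))$, there is a series $H=\sum_{j,\,m>0}c_{j,m}\zeta^mC^{-m}h_{j,m}$ with $[H,x^-_{i,s}]=\log R_i(\zeta Z)\,x^-_{i,s}$. Then $E_R(\zeta)=\exp H\in\cU^+[\![\zeta]\!]$ satisfies
\begin{equation}\label{eq:E}
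E_R(\zeta)\,x^-_{i,s}\,E_R(\zeta)^{-1}=R_i(\zeta Z)\,x^-_{i,s}.
\end{equation}
So conjugation by $E_R(\zeta)$ maps $\cN$ to $\cN[\zeta]$, and it maps $\cN_{>0}=\cN\cap\cU^+$ to $\cN_{>0}[\zeta]$. Setting $\zeta=1$ gives $\sigma_R$.
\end{proof}

\section{$U_q(\bo)$-modules from T-series}\label{sec:modules}

\subsection{T-series}
For $P\in\cP$ put $\check P_i(Z)=P_i(\kappa^{-1}Z^{-1})$. By \eqref{eq:hx} and the invertibility of $(b_{ji}(-m))$, there is a unique series $H_P=\sum_{j,\,m>0}c_{j,m}h_{j,-m}$ such that $[H_P,x^-_{i,s}]=\log\check P_i(Z)\,x^-_{i,s}$ for all $i$ and $s$. Following \cite{FH,Zh}, we consider
\[
\Gamma_P=\exp H_P\in\hU .
\]
It has classical weight $0$ and constant term $1$. The $h_{j,-m}$ commute with each other, so $\Gamma_{PQ}=\Gamma_P\Gamma_Q$. By construction,
\begin{equation}\label{eq:conj}
\Gamma_P\,x^-_{i,s}\,\Gamma_P^{-1}=\check P_i(Z)\,x^-_{i,s}.
\end{equation}
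In particular, for $P\in\cP_+$ we have the identity in $\widehat\cU$
\begin{equation}\label{eq:conj2}
\Gamma_P\,y=\sigma_{\check P}(y)\,\Gamma_P\qquad(y\in\cN).
\end{equation}

\begin{lem}\label{lem:highest}
For $P\in\cP$, the series $\Gamma_P$ is a highest vector of $\ell$-weight $P^{-1}$ for $\rho^\star$.
\end{lem}

\begin{proof}
Let $i\in\I$ and $m>0$. Since $x^+_{i,-m}\in U^-C^mk_i^{-1}$, relation \eqref{eq:hx} gives $[h_{j,-m},k_i^{-1}e_i]\in U^-k_i^{-2}$. This is killed by $\pi$. So $\pi(k_i^{-1}e_i)$ commutes with left multiplication by $\Gamma_P$, and $e_i^\star(\Gamma_P)=0$.

Write $\log P_i(z)=\sum_ml_{i,m}z^m$, and let $\td_i\mid m$. The definition of $H_P$ says that $\sum_jc_{j,m}b_{ji}(-m)=-\kappa^{-m}l_{i,m}$. By \eqref{eq:hh},
\[
(q_i-q_i^{-1})\,[C^{-m}h_{i,m},\Gamma_P]=-\kappa^{-m}l_{i,m}\,(1-C^{-2m})\,\Gamma_P .
\]
Let both sides act on $1\in\hU$ through $\pi$. As $\pi(C^{-1})=0$ and $\pi(C^{-m}h_{i,m})=\kappa^{-m}\rho^\star(h_{i,m})$, we get $(q_i-q_i^{-1})\rho^\star(h_{i,m})\Gamma_P=-l_{i,m}\Gamma_P$.
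\end{proof}

\subsection{The element $X_P$}

\begin{df}\label{df:X}
For $P\in\cP_+$, put
\[
Y_P=\sigma_{\check P}(y_0)-y_0,\qquad X_P=(q_0-q_0^3)\,Y_P^*.
\]
We write $X_{r,a}$ for $X_P$ when $P_r=1-az^{\td_r}$ and $P_i=1$ for $i\neq r$.
\end{df}

\begin{lem}\label{lem:key}
Let $P\in\cP_+$ and $\lambda=\deg P$.
\begin{itemize}
\item[(a)] $\sigma_{\check P}(\cN_{>0})\subset A_\lambda\,\cN_{>0}=\cN_{>0}\,A_\lambda$.
\item[(b)] Let $f\in A_\lambda$ have weight $\beta$. Then $\sigma_{\check P}T_\lambda(f)=cf+g$, where $c\in\bk^\times$ and $g$ is a sum of elements of $\cN_{>0}A_\lambda$ of weights $\beta+m\delta$ with $m>0$.
\item[(c)] $X_P\in U_q^-(w_\lambda)$, and $e_0^\star(\Gamma_P)=X_P^*\,\Gamma_P$.
\end{itemize}
\end{lem}

\begin{proof}
The tuple $Z^\lambda\check P$ consists of polynomials with non-zero constant terms. On each classical weight space, $T_\lambda\sigma_{\check P}=\sigma_{\check P}T_\lambda=\pm\sigma_{Z^\lambda\check P}$. So (a) follows from Lemma \ref{lem:shift} and Proposition \ref{prop:N}(a). The same identity gives the form of $\sigma_{\check P}T_\lambda(f)$ in (b). Its homogeneous components lie in $\cN_{>0}A_\lambda$ by (a), since $T_\lambda(f)\in\cN_{>0}$.

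By \eqref{eq:conj2}, $Y_P=k_0^{-1}[\Gamma_P,e_0]\,\Gamma_P^{-1}$. So every homogeneous component of $Y_P$ lies in $U^-U^0$, by \eqref{eq:commutator}. Also $Y_P\in A_\lambda\cN_{>0}$ by (a). Hence $Y_P\in A_\lambda$ by Proposition \ref{prop:N}(c).

Now let $\Gamma_Py_0=(y_0+Y_P)\Gamma_P$ act on $1$. This gives $\pi(y_0)\Gamma_P=-Y_P\Gamma_P$. We have $\pi(y_0)=(q_0-q_0^{-1})^{-1}\bt_0^{-1}e_0^\star$, and $\bt_0$ multiplies $Y_P\Gamma_P$ by $q_0^2$. This proves (c).
\end{proof}

\subsection{The submodules generated by T-series}

\begin{prop}\label{prop:generate}
Let $P\in\cP_+$ and $\lambda=\deg P$. Then
\begin{itemize}
\item[(a)] $\rho^\star(U_q(\bo))\,\Gamma_P^{-1}=\Gamma_P^{-1}A_\lambda$;
\item[(b)] $e_i^\star(A_\lambda)\subset A_\lambda$ for all $i\in I$;
\item[(c)] $\rho^\star(U_q(\bo))\,\Gamma_P=A_\lambda\,\Gamma_P$.
\end{itemize}
\end{prop}

\begin{proof}
By Lemmas \ref{lem:boson} and \ref{lem:highest} and \eqref{eq:triangular}, $\Gamma_P^{\pm1}$ generates the submodule $\pi(\cN_{>0})\Gamma_P^{\pm1}$. Note that $\pi(y)1=0$ for every $y\in\cN_{>0}$ of non-zero weight.

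(a) By \eqref{eq:conj2},
\[
\pi(y)\,\Gamma_P^{-1}=\Gamma_P^{-1}\cdot\pi(\sigma_{\check P}(y))1\qquad(y\in\cN_{>0}).
\]
The last factor lies in $A_\lambda$ by Lemma \ref{lem:key}(a). Take $y=T_\lambda(f)$ with $f\in A_\lambda$. The endomorphism $f\mapsto\pi(\sigma_{\check P}T_\lambda(f))1$ of $A_\lambda$ preserves the classical weight spaces, which are finite-dimensional. By Lemma \ref{lem:key}(b), it is triangular with non-zero diagonal entries with respect to the coefficient of $\delta$. So it is surjective.

(b) This is known (cf.\ \cite{JKP2}). It also follows from (a), since for $f\in A_\lambda$
\[
\Gamma_P^{-1}e_i^\star(f)=e_i^\star(\Gamma_P^{-1}f)-e_i^\star(\Gamma_P^{-1})\,\bt_i(f)\in\Gamma_P^{-1}A_\lambda .
\]

(c) By (b), \eqref{eq:leibniz}, Lemma \ref{lem:highest} and Lemma \ref{lem:key}(c), $A_\lambda\Gamma_P$ is a submodule. Let $L=\pi(\cN_{>0})\Gamma_P$. We show that $f\Gamma_P\in L$ for every $f\in A_\lambda$ of weight $\beta$. We use induction on the height of $-\ov\beta$ and, for fixed $\ov\beta$, descending induction on the coefficient of $\delta$ in $\beta$. The case $\ov\beta=0$ is trivial.

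Let $\ov\beta\neq0$ and $y=T_\lambda(f)$. Then $\pi(\sigma_{\check P}(y))\Gamma_P=\Gamma_P\cdot\pi(y)1=0$. By Lemma \ref{lem:key}(b) we can write
\[
\sigma_{\check P}(y)=cf+f'+\sum_jy_jf^{(j)}.
\]
Here $c\neq0$, and $f'\in A_\lambda$ is a sum of terms of weights $\beta+m\delta$ with $m>0$. The elements $y_j\in\cN_{>0}$ and $f^{(j)}\in A_\lambda$ are homogeneous, and no $y_j$ is a scalar. Thus $y_j$ has strictly negative classical weight, and $f^{(j)}$ has classical weight strictly above $\ov\beta$. By induction,
\[
cf\,\Gamma_P=-f'\,\Gamma_P-\sum_j\pi(y_j)\big(f^{(j)}\Gamma_P\big)\in L.\qedhere
\]
\end{proof}

\subsection{The modules $M(P,Q)$}
For $P,Q\in\cP_+$, define operators on $U^-$ by
\begin{equation}\label{eq:action}
k_i\cdot x=\bt_i(x),\qquad
e_i\cdot x=\begin{cases}e_i'(x)&\text{if $i\in\I$},\\ e_0'(x)+X_P\,x-\bt_0(x)\,X_Q&\text{if $i=0$}.\end{cases}
\end{equation}
Note that $\bt_0(x)=q^{-(\theta,\wt x)}x$ for homogeneous $x$, and that $X_P=0$ if $P=1$.

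\begin{thm}\label{thm:module}
Let $P,Q\in\cP_+$ have degrees $\lambda$ and $\mu$. The operators \eqref{eq:action} define an action of $U_q(\bo)$ on $U^-$. The subspaces
\[
M(P,Q)=U_q^-(w_\lambda)\,U_q^-(w_\mu)\ \subset\ U_q^-(w_\nu)\qquad(\nu\ge\lambda,\ \nu\ge\mu)
\]
are submodules belonging to $\cO$. Each has a unique irreducible submodule, which is generated by $1$ and is isomorphic to $L(Q/P)$.
\end{thm}

\begin{proof}
Put $G_P=\Gamma_P^*$. By Lemmas \ref{lem:highest} and \ref{lem:key}(c), $e_i'(G_P)=\delta_{i0}G_PX_P$. Applying \eqref{eq:leibniz} to $G_QG_Q^{-1}=1$, we get $e_i'(G_Q^{-1})=-\delta_{i0}X_QG_Q^{-1}$. Hence the injective map
\[
\iota:U^-\longrightarrow\hU,\qquad\iota(x)=G_P\,x\,G_Q^{-1},
\]
intertwines the operators \eqref{eq:action} with $\rho(k_i)$ and $\rho(e_i)$. So \eqref{eq:action} is an action. Since $\iota(1)=\Gamma_{P/Q}^*$, the vector $1$ is a highest vector of $\ell$-weight $Q/P$.

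The two subspaces are stable by Proposition \ref{prop:generate}(b), Lemma \ref{lem:key}(c) and \eqref{eq:leibniz}. They belong to $\cO$ by \eqref{eq:inversions}. A non-zero submodule of $U_q^-(w_\nu)$ contains a non-zero vector $x$ that is homogeneous for the classical weight. By \eqref{eq:nondeg}, there is a monomial $u$ with $\epsilon(u\cdot x)=\epsilon(\rho(u)\iota(x))\neq0$. Then $u\cdot x$ has classical weight $0$, so it is a non-zero scalar. Thus every non-zero submodule contains $1$.
\end{proof}

\section{Prefundamental modules}\label{sec:prefund}

\subsection{Realization and characters}

\begin{thm}\label{thm:prefund}
Let $P\in\cP_+$ and $\lambda=\deg P$. The modules $M(P,1)$ and $M(1,P)$ have underlying space $U_q^-(w_\lambda)$, and
\[
M(P,1)\cong L(P^{-1}),\qquad M(1,P)\cong L(P).
\]
In particular, the two rules in Theorem \ref{thm:A} give $L^-_{r,a}$ and $L^+_{r,a}$.
\end{thm}

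\begin{proof}
The map $*\circ\iota$ identifies these modules with $A_\lambda\Gamma_P$ and $\Gamma_P^{-1}A_\lambda$ under $\rho^\star$. By Proposition \ref{prop:generate}, both are generated by the image of $1$. Now apply Theorem \ref{thm:module}.
\end{proof}

The monomial basis of $U_q^-(w_\lambda)$ now gives the character formula of \cite{MY,Ne,Ja}.

\begin{cor}\label{cor:character}
In every affine type, for $P\in\cP_+$ of degree $\lambda$,
\[
\ch L(P^{\pm1})=\prod_{\beta\in\Delta^+(w_\lambda)}\frac1{1-e^{-\ov\beta}}.
\]
\end{cor}

\begin{rem}\label{rem:compare}
When $y_0$ is written in terms of the $x^-_{i,s}$, each monomial has $a_r$ factors with $i=r$. Hence $X_{r,a}=\sum_{j=1}^{a_r}a^jX^{(j)}$, where $X^{(j)}$ has weight $\alpha_0-j\td_r\delta$. The coefficient $X^{(a_r)}$ is a non-zero multiple of $T_{\lambda_r}^{-1}(y_0)^*$, that is, of the last root vector of $U_q^-(w_r)$. So the action of $e_0$ in \cite{JKP2} is, up to a scalar, the leading coefficient in $a$ of ours. If $\g$ is untwisted and $r$ is cominuscule, then $a_r=1$, and $e_0'$ vanishes on $U_q^-(w_r)$ by \eqref{eq:inversions}. In that case we recover the realization of \cite{JKP2}, with $a$ rescaled.
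\end{rem}

\subsection{Uniqueness}
There are no other actions of the same shape.

\begin{thm}\label{thm:unique}
Let $\lambda\in\Lambda$ and $X\in U_q^-(w_\lambda)$. Suppose that $U_q^-(w_\lambda)$ is a $U_q(\bo)$-module on which $k_i$ acts by $\bt_i$ for $i\in I$, $e_i$ acts by $e_i'$ for $i\in\I$, and $e_0$ acts by one of the rules
\[
{\rm(L)}\quad x\mapsto e_0'(x)+Xx,\qquad\qquad{\rm(R)}\quad x\mapsto e_0'(x)-\bt_0(x)X.
\]
Then $X=X_P$ for a unique $P\in\cP_+$, and $\deg P\le\lambda$. The $\ell$-weight of $1$ is $P^{-1}$ in case {\rm(L)} and $P$ in case {\rm(R)}.
\end{thm}

\begin{proof}
For weight reasons $1$ is a highest vector, so the last sentence defines $P\in\cP$. By Theorem \ref{thm:module}, no other choice of $P$ is possible. Put $G=\Gamma_P^*$ in case (L) and $G=(\Gamma_P^{-1})^*$ in case (R). Then $1$ and $G$ are highest vectors with the same $\ell$-weight and with constant term $1$. By \eqref{eq:triangular},
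\[
\epsilon(u\cdot1)=\epsilon(\rho(u)G)\qquad(u\in U_q(\bo)).
\]

In case (L), \eqref{eq:leibniz} gives $u\cdot(xy)=\sum(u_{(1)}\cdot x)\,\rho(u_{(2)})y$, where $\Delta(u)=\sum u_{(1)}\otimes u_{(2)}$. Since $X=e_0\cdot1$, we obtain
\[
\epsilon\big(\rho(u)e_0'(G)\big)=\epsilon(u\cdot X)=\sum\epsilon(u_{(1)}\cdot1)\,\epsilon(\rho(u_{(2)})X)=\epsilon\big(\rho(u)(GX)\big).
\]
So $e_0'(G)=GX$ by \eqref{eq:nondeg}, and therefore $A_\lambda\Gamma_P$ is stable under $\rho^\star$. In case (R) we have $u\cdot(xy)=\sum(\rho(u_{(1)})x)(u_{(2)}\cdot y)$. The same computation gives $e_0'(G)=-XG$, and $\Gamma_P^{-1}A_\lambda$ is stable under $\rho^\star$.

Fix $i\in\I$, put $d=\td_i$, and write $P_i=\sum_mp_mz^m$. By \eqref{eq:conj},
\[
\Gamma_P\,x^-_{i,d}\,\Gamma_P^{-1}=x^-_{i,d}+S,\qquad S=\sum_{m\ge d}\kappa^{-m}p_m\,x^-_{i,d-m}\in\hU.
\]
Hence $\pi(x^-_{i,d})\Gamma_P=-S\,\Gamma_P$ and $\pi(x^-_{i,d})\Gamma_P^{-1}=\Gamma_P^{-1}S$. In both cases it follows that $S\in A_\lambda$. By \eqref{eq:inversions}, $-\alpha_i-s\delta$ is a weight of $A_\lambda$ only if $s<\langle\lambda,\alpha_i\rangle$. So $p_m=0$ for $m>\langle\lambda,\alpha_i\rangle$. Thus $P\in\cP_+$ and $\deg P\le\lambda$. Comparing with the formulas for $e_0'(G_P^{\pm1})$ in the proof of Theorem \ref{thm:module}, we find $X=X_P$.
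\end{proof}

This completes the proof of Theorem \ref{thm:A}.

\begin{ex}
Take type $C_2^{(1)}$ and $r=1$, a case in which the module of \cite{JKP2} is reducible. Here $\theta=2\alpha_1+\alpha_2$ and $\Delta^+(w_1)=\{\alpha_1,\ \theta,\ \alpha_1+\alpha_2,\ \theta+\delta\}$. Put
\[
u_1=\frac{f_2f_1-q^2f_1f_2}{1-q^4},\qquad u_2=\frac{f_1u_1-q^2u_1f_1}{1-q^2}.
\]
Then $u_1u_2=u_2u_1$ and $e_1'(u_2)=u_1$. In $U_q^-(w_1)$, the kernel of $e_2'$ is spanned by $u_2$ in weight $-\theta$ and by $u_2^2$ in weight $-2\theta$. The root vector $u_3$ of weight $-\theta-\delta$ is killed by $e_1'$ and $e_2'$, so we can scale it to have $e_0'(u_3)=u_2^2$.

Since $e_0$ and $e_2$ commute, $X_{1,a}=bu_2+b'u_3$ for some scalars $b,b'$. Apply the relation $e_0^2e_1-(q^2+q^{-2})e_0e_1e_0+e_1e_0^2=0$ to $1\in L^-_{1,a}$. This gives $(1+q^{-2})b'+(1-q^2)b^2=0$. Hence $e_0$ acts on $L^-_{1,a}=U_q^-(w_1)$ by
\[
x\longmapsto e_0'(x)+\Big(b\,u_2+\frac{q^2-1}{1+q^{-2}}\,b^2\,u_3\Big)x,
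\]
where $b/a$ is a non-zero constant by Remark \ref{rem:compare}.
\end{ex}

\section{Irreducibility of $M(P,Q)$}\label{sec:irreducible}

In this section we fix $P\in\cP_+$ of degree $\lambda$, and put
\[
v=\Gamma_P,\qquad V=A_\lambda v=\pi(\cN_{>0})v\cong L(P^{-1}).
\]
Let $V_\gamma$ be the subspace of classical weight $\gamma$. Zeros and poles are taken in an algebraic closure of $\bk$.

\subsection{Poles}
Let $\mathcal Z(P)$ be the set of products $cb$, where $c\in\G$ and $b$ is a zero of some $P_j$. Call a non-zero polynomial \emph{admissible} if each of its roots is the inverse of an element of $\mathcal Z(P)$. An admissible polynomial has non-zero constant term.

\begin{lem}\label{lem:poles}
For all $i\in\I$ and $\gamma$, there is an admissible $F$ such that $F(Z)x^+_{i,s}$ kills $V_\gamma$ for all $s\ge0$. Consequently $x_i^+(z)=\sum_{s\ge0}x^+_{i,s}z^s$ acts on $V_\gamma$ as a rational function with poles in $\mathcal Z(P)$.
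\end{lem}

\begin{proof}
We may extend scalars to the algebraic closure. Regard the graded dual of $V$ as a right module, and let $v^\vee$ be dual to $v$. By the remarks after \eqref{eq:triangular}, the dual is spanned by the vectors $\phi=v^\vee x^+_{i_1,s_1}\cdots x^+_{i_l,s_l}$ with $s_1,\dots,s_l\ge0$. Products of admissible polynomials are admissible. So it suffices to show, by induction on $l$, that each sequence $(\phi\,x^+_{i,s})_{s\ge0}$ is annihilated by an admissible polynomial.

Let $l=0$. The space $V_{-\alpha_i}$ is spanned by the $x^-_{i,t}v$ with $t>0$ and $\td_i\mid t$. By \eqref{eq:xx}, $(q_i-q_i^{-1})\,v^\vee(x^+_{i,s}x^-_{i,t}v)$ is the coefficient of $z^{s+t}$ in $P_i(z)^{-1}$. So we can take $Z^{\deg P_i}P_i(Z^{-1})$.

Suppose now that admissible $F_i$ and $F_j$ annihilate $(\phi\,x^+_{i,s})_s$ and $(\phi\,x^+_{j,t})_t$. The family $(\phi\,x^+_{i,s}x^+_{j,t})_{s,t\ge0}$ is annihilated by $F_i(Z_1)$. By \eqref{eq:quadratic}, it is also annihilated by $F_j(Z_2)\,g_{ij}(Z_1,Z_2)$. Write $g_{ij}=\prod_p(Z_1-c_pZ_2)$ with $c_p\in\G$. The ideal generated by $F_i(Z_1)$ and $g_{ij}$ contains $\prod_pF_i(c_pZ_2)$. So the family is annihilated by the admissible polynomial $F_j(Z_2)\prod_pF_i(c_pZ_2)$. This is the claim for $\phi\,x^+_{i,s}$.
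\end{proof}

Let $\Sigma_i(P)\subset\mathcal Z(P)$ be the set of poles of $x_i^+(z)$ on all the weight spaces of $L(P^{-1})$.

For $s\ge0$ put $\mathsf x_{i,s}=k_i^{-1}C^{-s}x^+_{i,s}\in\cU^+$. Let $S_{i,\gamma}$ be the finite-dimensional space spanned by the operators $\xi_s=\pi(\mathsf x_{i,s})|_{V_\gamma}$. By \eqref{eq:hx},
\begin{equation}\label{eq:hx plus}
[C^{-m}h_{j,m},\mathsf x_{i,s}]=b_{ji}(m)\,\mathsf x_{i,s+m}\qquad(m>0).
\end{equation}
Hence the shift $Z^{\td_i}:\xi_s\mapsto\xi_{s+\td_i}$ is a well-defined endomorphism $D$ of $S_{i,\gamma}$, with cyclic vector $\xi_0$.

\begin{lem}\label{lem:D}
The operator $D$ is invertible. If $Q\in\cP_+$, then $\check Q_i(Z)$ is invertible on all the spaces $S_{i,\gamma}$ if and only if $Q_i$ has no zero in $\Sigma_i(P)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:boson}, $x^+_{i,s}$ acts on $V_\gamma$ as $c\,\kappa^s\xi_s$, with $c\neq0$ independent of $s$. By Lemma \ref{lem:poles}, each $\xi_s$ is then a linear combination of the $\xi_t$ with $t>s$. So $D$ is surjective. On $V_\gamma$ we have $x_i^+(z)=c\,(1-(\kappa z)^{\td_i}D)^{-1}\xi_0$. Since $\xi_0$ is cyclic, the eigenvalues of $D$ are exactly the numbers $(\kappa b)^{-\td_i}$, where $b$ is a pole of this function. The corresponding eigenvalue of $\check Q_i(Z)$ is $Q_i(b)$.
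\end{proof}

\subsection{The operators $\Phi_R$}
The following operators are normalized T-operators in the sense of \cite{FH}.

\begin{lem}\label{lem:Phi}
Let $R=(R_i)_{i\in\I}$, where $R_i$ is a non-zero polynomial in $Z^{\td_i}$.
\begin{itemize}
\item[(a)] There is a linear operator $\Phi_R$ on $\pi(\cN)v$ such that $\Phi_R(\pi(y)v)=\pi(\sigma_R(y))v$ for $y\in\cN$. It preserves each $V_\gamma$, and on $V$ we have
\begin{equation}\label{eq:intertwine}
\pi(\mathsf x_{i,s})\,\Phi_R=\Phi_R\,\pi\big(R_i(Z)\mathsf x_{i,s}\big)\qquad(i\in\I,\ s\ge0).
\end{equation}
\item[(b)] $\Phi_R$ is bijective on $V$ if and only if $R_i(Z)$ is invertible on $S_{i,\gamma}$ for all $i$ and $\gamma$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Assume first that $R_i(0)=1$ for all $i$. By Lemma \ref{lem:highest}, $\pi(E_R(\zeta))v=g(\zeta)v$ for some $g\in1+\zeta\bk[\![\zeta]\!]$. By \eqref{eq:E}, the operator $g(\zeta)^{-1}\pi(E_R(\zeta))$ sends $\pi(y)v$ to a polynomial in $\zeta$ whose value at $\zeta=1$ is $\pi(\sigma_R(y))v$. This defines $\Phi_R$, and it preserves $V_\gamma$ by Lemma \ref{lem:shift}. Comparing \eqref{eq:hx plus} with \eqref{eq:hx} for $x^-_{i,s}$, we get
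\[
\mathsf x_{i,s}\,E_R(\zeta)=E_R(\zeta)\cdot R_i(\zeta Z)\mathsf x_{i,s},
\]
which gives \eqref{eq:intertwine}.

Replacing each $R_i$ by $c_iR_i$ multiplies $\sigma_R$ by $\prod_ic_i^{n_i}$ in classical weight $-\sum_in_i\alpha_i$. So (a) holds whenever all $R_i(0)\neq0$. Such $R$ are Zariski dense among the tuples of bounded degree, and $\sigma_R(y)$ depends polynomially on the coefficients of $R$. Therefore the implication $\pi(y)v=0\Rightarrow\pi(\sigma_R(y))v=0$ holds for all $R$, and then so does \eqref{eq:intertwine}.

(b) Suppose that $\Phi_R$ is bijective on $V$. By \eqref{eq:intertwine}, $R_i(Z)$ acts on $S_{i,\gamma}$ by $\xi\mapsto\Phi_R^{-1}\xi\,\Phi_R$, which is injective. Conversely, suppose that all $R_i(Z)$ are invertible and that $\Phi_R$ has a non-zero kernel on $V$. Take $v'\neq0$ in the kernel, of maximal classical weight $\gamma$. Then $\gamma\neq0$, as $\Phi_Rv=v$. By \eqref{eq:intertwine} and maximality, $v'$ is killed by $R_i(Z)S_{i,\gamma}=S_{i,\gamma}$ for all $i$. So $x^+_{i,s}v'=0$ for all $i$ and $s\ge0$, which is impossible in the irreducible module $V$.
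\end{proof}

\subsection{The criterion}

\begin{thm}\label{thm:criterion}
Let $P,Q\in\cP_+$. The module $M(P,Q)$ is irreducible, and hence isomorphic to $L(Q/P)$, if and only if
\begin{equation}\label{eq:criterion}
\text{$Q_i$ has no zero in $\Sigma_i(P)$, for each $i\in\I$.}
\end{equation}
In particular, it is irreducible if no ratio of a zero of some $Q_i$ to a zero of some $P_j$ lies in $\G$.
\end{thm}

\begin{proof}
Let $\mu=\deg Q$ and $R=Z^\mu\check Q$. By Lemmas \ref{lem:D} and \ref{lem:Phi}, we have $\Phi_{Z^\mu}V=V$, and \eqref{eq:criterion} is equivalent to $\Phi_RV=V$.

The map $*\circ\iota$ identifies $M(P,Q)$ with $M=\Gamma_Q^{-1}A_\mu V$ under $\rho^\star$. By Theorem \ref{thm:module}, the socle of $M$ is $L=\pi(\cN_{>0})(\Gamma_Q^{-1}v)$. By \eqref{eq:conj2},
\begin{equation}\label{eq:L}
\pi(y)(\Gamma_Q^{-1}v)=\Gamma_Q^{-1}\,\pi(\sigma_{\check Q}(y))v\qquad(y\in\cN).
\end{equation}

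Suppose that $L=M$. Then $\pi(\sigma_{\check Q}(\cN_{>0}))v=A_\mu V\supset V$. Applying $\Phi_{Z^\mu}$, we get $\Phi_RV\supset\Phi_{Z^\mu}V=V$. So \eqref{eq:criterion} holds.

Conversely, suppose that $\Phi_RV=V$. Let $y$ in \eqref{eq:L} run over $\sigma_{Z^\mu}(\cN_{>0})\subset\cN_{>0}$. This shows that $L\supset\Gamma_Q^{-1}\Phi_RV=\Gamma_Q^{-1}V$. So the space
\[
K=\{\,x\in\Gamma_Q^{-1}A_\mu\mid xV\subset L\,\}
\]
contains $\Gamma_Q^{-1}$. For $x\in K$ and $v'\in V$ we have $e_i^\star(x)\,\bt_i(v')=e_i^\star(xv')-x\,e_i^\star(v')\in L$. Hence $K$ is stable under all the $e_i^\star$. By Proposition \ref{prop:generate}(a), $K=\Gamma_Q^{-1}A_\mu$, that is, $L=M$.

The last assertion follows from Lemma \ref{lem:poles}.
\end{proof}

Finally, we determine when the action \eqref{eq:action} on a single unipotent quantum coordinate ring is irreducible.

\begin{cor}
Let $P,Q\in\cP_+$ have degrees $\lambda\le\nu$ and $\mu\le\nu$. The module $U_q^-(w_\nu)$ with the action \eqref{eq:action} is irreducible if and only if \eqref{eq:criterion} holds and $\nu\in\{\lambda,\mu\}$. In that case it is isomorphic to $L(Q/P)$.
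\end{cor}

\begin{proof}
By Theorems \ref{thm:module} and \ref{thm:criterion}, it suffices to show that $A_\mu A_\lambda=A_\nu$ if and only if $\nu\in\{\lambda,\mu\}$. Sufficiency is clear. Suppose that $A_\mu A_\lambda=A_\nu$ with $\nu\neq0$. By Lemma \ref{lem:A}(b), $y_0$ lies in the product of $T_\nu(A_\mu)$ and $T_\nu(A_\lambda)$, which are graded subspaces of $\cU^+$. So $\alpha_0$ is a weight of one of them, say of $T_\nu(A_\mu)=T_{\nu-\mu}(T_\mu(A_\mu))$. Then $\alpha_0-\langle\nu-\mu,\theta\rangle\delta$ is a weight of $T_\mu(A_\mu)$, so it lies in $\sfQ_+$. This forces $\langle\nu-\mu,\theta\rangle=0$, and hence $\nu=\mu$.
\end{proof}

\end{document}
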